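\documentclass[english,thm-restate]{lipics-v2021}
\usepackage{xspace}
\nolinenumbers
\hideLIPIcs
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\snap}{\textsc{Snapshot}\xspace}
\newcommand{\best}{\textsc{Best Route}\xspace}

\title{Two-Point Shortest Path Queries in a Polygonal Domain in Near-Quintic Space}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
The two-point shortest path problem asks to store a polygonal domain with $n$
vertices so that the exact geodesic distance between two query points can be found
quickly. Without holes, linear space suffices for logarithmic query time. With
holes, the best known data structures need roughly $n^9$ space, even if a query may
take $O(n^\eps)$ time for a small $\eps>0$.

We present a data structure of size $O(n^{5+\eps})$ with $O(n^\eps)$ query time, for
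any fixed $\eps>0$. At this size, earlier solutions took almost linear time per
query. As in nearest neighbor searching in dynamic polygons, we keep
static snapshots, and describe whatever they miss by a few cones. In our setting the
polygon is fixed, and it is the source that changes. To search the cones, we show
that certain Voronoi diagrams whose weights depend on two query parameters can be
stored implicitly in near-quadratic space.
\end{abstract}

\section{Introduction}

Let $P$ be a polygonal domain, that is, a polygon with holes, with $n$ vertices. A
\emph{two-point query} specifies points $s,t\in P$ and asks for the length $d(s,t)$
of a shortest path between them in $P$. Such queries are a basic tool, for example
in computing the geodesic diameter~\cite{BKO}. If $s$ is known in advance, its
shortest path map answers them in $O(\log n)$ time using $O(n)$ space~\cite{HS}.
Guibas and Hershberger~\cite{GH} obtained the same bounds for two arbitrary points
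in a simple polygon.

How much space fast queries require in the presence of holes is a long-standing open
problem~\cite{Mitchell}. Chiang and Mitchell~\cite{CM} achieved $O(\log n)$ query
time with $O(n^{11})$ space, and $O(n^{1-\delta}\log n)$ query time with
$O(n^{5+10\delta+\eps})$ space. De Berg, Miltzow, and Staals~\cite{BMS} reduced the
space to $O(n^{10+\eps})$ for $O(\log n)$ query time and to $O(n^{9+\eps})$ for
$O(\log^2 n)$ query time. They also gave a trade-off with roughly $n^9/\ell^4$ space
and $O(\ell\log^2 n)$ query time. Smaller structures exist if a query point must lie
on the boundary~\cite{BO,BMS,Wang}, but the recent work of Wang~\cite{Wang} leaves
the general bounds unchanged. With $O(n^2)$ space one can answer queries in
$O(h\log n)$ time~\cite{GMS}, where the number of holes $h$ may be linear.

Related ideas appear in a paper on a different problem. De Berg and Staals~\cite{BS}
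answer nearest neighbor queries in a simple polygon into which barriers are
inserted. They keep a static structure for an earlier version of the polygon, and
account for the $k$ later changes by $O(k)$ cones. To search a cone they use range
searching to separate the sites from the query point. The Voronoi diagram is then
easy to store implicitly, because a bisector crosses the separator only once (see
also~\cite{AAS}). We use such a separation too, and our snapshots resemble their static structure, with the position of $s$ in the role of time.

\subparagraph{Challenges.} A path with first vertex $u$ and last vertex $w$ has
length $|su|+d(u,w)+|wt|$. One can divide $P$ into about $n^2$ cells such that
$O(n)$ of these formulas suffice for all $s$ in a cell~\cite{BMS}. Two difficulties
remain. First, a formula applies only if $w$ sees $t$, and describing this
visibility takes $\Theta(n^2)$ cones in every cell. Second, we must minimize over
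$k$ functions of four variables. The general tool for this uses $O(k^{5+\eps})$
space~\cite{AAEZ}, and even a vertical decomposition of size $O(k^{4+\eps})$ for the
minimization diagram is open~\cite{AES}.

\subparagraph{Our results.} For any fixed $\eps>0$, we answer two-point queries
exactly in $O(n^\eps)$ time using $O(n^{5+\eps})$ space. For this query time, that
saves a factor of about $n^4$. We resolve the first difficulty by showing that
$\tilde O(n)$ cones per cell suffice on average, where $\tilde O$ suppresses
polylogarithmic factors. We resolve the second with a structure of size
$O(k^{2+\eps})$. Note that our query time is not polylogarithmic, and that we do not
claim the exponent $5$ to be optimal.

\subparagraph{Organization.} Section~\ref{sec:prelim} collects notation and tools,
and Section~\ref{sec:overview} derives the main theorem from three ingredients.
Section~\ref{sec:snap} develops the two that concern snapshots and cones.
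Section~\ref{sec:best} presents the third, the implicit Voronoi diagram. We conclude
in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

The domain $P$ is closed, bounded, and connected, and no three of its vertices are
collinear. We use the real RAM, in which an operation on semi-algebraic sets of
constant complexity takes constant time. A \emph{chord} is a segment with both
endpoints on $\partial P$ and all other points in the interior of $P$.

A query is \emph{generic} if $s$ and $t$ avoid a finite set of algebraic curves that
depends only on the data structure. A vertex $w$ is \emph{optimal} for $(s,t)$ if
$d(s,t)=d(s,w)+d(w,t)$. We make every query generic by perturbing $s$ and $t$
symbolically into the interior of $P$. Since $d$ is continuous, a vertex that is
optimal after the perturbation was optimal before it.

\subparagraph{Shortest path maps and cones.} The shortest path map of a source $p$
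divides $P$ into $O(n)$ \emph{sectors}~\cite{HS,BMS}. A sector is the union of the
segments from its \emph{apex} $w$, which is $p$ or a vertex, to an arc. Its points
$t$ satisfy $d(p,t)=d(p,w)+|wt|$. The arc is either straight, or it is shared by two
sectors and lies on a hyperbola with their apices as foci. We can locate a point in
the map in $O(\log n)$ time.

A \emph{cone} is a triangle in $P$ with a designated corner, its \emph{apex}, that
is a vertex of $P$. The region visible from a vertex $w$ consists of $O(n)$
interior-disjoint cones with apex $w$. We call these the \emph{fan} of $w$.

\begin{lemma}\label{lem:straight}
For every shortest path map there are $O(n)$ cones such that each sector whose apex
is a vertex is covered by cones with that apex, and a generic point lies in at most
two cones.
\end{lemma}
\begin{proof}
A sector with a straight arc is a triangle. Split the other arcs so that they
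subtend angles less than $\pi$ at both foci. Consider an arc from $x$ to $y$ with
sectors $S,S'$ and apices $w,w'$, where the arc bends around $w'$. Then $S'$ is
convex, so the triangle $wxy$ contains $S$ and lies in $S\cup S'$. Let $z$ be the
intersection of the tangents at $x$ and $y$. Both tangents separate $w$ from $w'$,
so $z$ lies in $wxy$. Hence the triangles $w'xz$ and $w'zy$ cover $S'$ and lie in
$S\cup S'$. A generic point of $S\cup S'$ lies in at most two of these three
triangles, and in no others.
\end{proof}

\subparagraph{Routes.} A \emph{route} $\rho=(D,w)$ consists of a vertex $w$, its
\emph{site}, and one of the cones $D$ that Lemma~\ref{lem:straight} gives for the
map of $w$. If $u$ is the apex of $D$, we set
\[ f_\rho(s,t)=|su|+d(u,w)+|wt|. \]
Routes are a straight-line version of the regions used in~\cite{BMS}. There are
$O(n^2)$ of them, and a generic point lies in at most two for each site. When we
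speak of the edges or the points of a route, we mean those of $D$.

A shortest path from $s$ to $t$ \emph{follows} $\rho$ if $s\in D$, it starts with
the segment $su$, and it ends with the segment $wt$. It \emph{ends in} any cone with
apex $w$ that contains $t$. If $s$ does not see $t$, then some shortest path follows
a route: take the last vertex $w$ of any shortest path, and locate $s$ in the map of
$w$.

\subparagraph{Tools.} We use the following known results.
\begin{description}
\item[Nets~\cite{HW}.] Among $N$ segments one can select $O((N/x)\log N)$ so that
every open, possibly unbounded, trapezoid that meets more than $x$ segments meets a
selected one. A range space of VC-dimension $v$ has a $\frac14$-net of size $O(v)$.
\item[Cuttings~\cite{Chazelle}.] For $N$ lines there is a tree of nested triangles,
of constant degree and depth $O(\log N)$, whose $i$th level partitions the plane
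into $O(c^{2i})$ triangles that are each crossed by at most $N/c^i$ lines. Here
$c>1$ is a constant, and no line crosses a leaf.
\item[Single faces~\cite{SA}.] A face in an arrangement of $N$ segments, and their
envelope as seen from a point, have complexity $O(N\log N)$.
\item[Polynomial partitions~\cite{GK,ST}.] For an absolutely continuous probability
measure on the plane and any $m$, there is a nonzero polynomial of degree
$O(\sqrt m)$ whose \emph{cells}, the components of the complement of its zero set,
each have measure at most $1/m$. There are $O(m)$ cells, and a curve of constant
degree meets $O(\sqrt m)$ of them.
\end{description}

\section{Overview of the data structure}\label{sec:overview}

We store the shortest path map of every vertex. A query then only has to produce a
short list of vertices that includes an optimal one. We divide this task into
subproblems.

\begin{definition}
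A \emph{subproblem} $(\Omega,\RR,\CC)$ consists of an open convex polygon
$\Omega\subset P$, a set $\RR$ of routes, and a set $\CC$ of cones. For each vertex,
the cones in $\CC$ with that apex are interior-disjoint, and there are $O(n)$ of
them. The subproblem \emph{contains} a query $(s,t)$ if $s\in\Omega$ and some
shortest path from $s$ to $t$ follows a route in $\RR$ and ends in a cone in $\CC$.
\end{definition}

Section~\ref{sec:snap} shows that subproblems with few cones exist.

\begin{theorem}\label{thm:decompose}
There are $\tilde O(n^2)$ subproblems, with $O(n)$ routes each and $\tilde O(n^3)$
cones in total, with the following property. Given a generic query in which $s$ does
not see $t$, we can select $O(\log n)$ subproblems, one of which contains the query.
This takes $O(\log n)$ time and $\tilde O(n^2)$ additional space.
\end{theorem}

Our basic search tool is the \best data structure of Section~\ref{sec:best}.

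\begin{theorem}\label{thm:best}
Fix $\eps>0$. Consider $N$ cones, and a set of routes whose sites are distinct
apices of these cones. The \best data structure uses $O(N^{2+\eps})$ space. For a
generic query $(s,t)$, it finds in $O(N^\eps)$ time a route $\rho$ that minimizes
$f_\rho(s,t)$ among the routes whose site is the apex of a cone containing $t$.
\end{theorem}

This does not yet solve a subproblem, since $s$ lies in only some of its routes, and
one site may have both many routes and many cones. The \snap data structure of
Section~\ref{sec:snap} deals with this by reducing both numbers simultaneously.

\begin{theorem}\label{thm:snap}
Fix $\eps>0$. For a subproblem with $k=O(n)$ routes and $N$ cones, the \snap data
structure uses $O(n^{1+\eps}k(N+k))$ space. For a generic query it reports a list of
vertices in $O(n^\eps)$ time. If the subproblem contains the query, one of these
vertices is optimal.
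\end{theorem}

Together, these give our main result.

\begin{theorem}\label{thm:main}
For any fixed $\eps>0$, a polygonal domain $P$ with $n$ vertices can be stored using
$O(n^{5+\eps})$ space so that $d(s,t)$ can be computed in $O(n^\eps)$ worst-case
time for any $s,t\in P$. A shortest path can be reported in additional time linear
in its number of edges.
\end{theorem}
\begin{proof}
We test whether $s$ sees $t$ in $O(\log n)$ time using $O(n^2)$
space~\cite{PV,BMS}. If it does not, the same holds after the perturbation. We then
query the \snap data structures of the subproblems selected by
Theorem~\ref{thm:decompose}, and return the minimum of $d(s,w)+d(w,t)$ over all
reported vertices $w$. The map of $w$ gives this value in $O(\log n)$ time, and it
also gives the path. If the $j$th subproblem has $N_j$ cones, the space is
$\sum_j O(n^{2+\eps}(N_j+n))=\tilde O(n^{5+\eps})$. Rescaling $\eps$ absorbs the
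logarithmic factors.
\end{proof}

\section{Snapshot data structure}\label{sec:snap}

\subsection{Moving the source along a chord}

Fix a chord $\ell$ and one of its sides. Cut $P$ open along $\ell$, and let $d_\ell$
be the distance in the resulting domain. A \emph{source} is a point on the chosen
copy of $\ell$. Its \emph{snapshot} is its shortest path map in the cut domain, to
which Lemma~\ref{lem:straight} applies as well. For a source $a$, we say that a
vertex $w\notin\ell$ \emph{serves} $(a,t)$ if $wt\subset P\setminus\ell$ and
$d_\ell(a,t)=d_\ell(a,w)+|wt|<\infty$.

Now divide $\ell$ into intervals, and take a snapshot at each division point. Let
$e$ be an interval other than the first or last. A point $t$ is \emph{hidden in $e$}
for $w$ if $w$ serves $(a,t)$ for some $a\in e$, but for neither endpoint of $e$. A
cone with apex $w$ is \emph{marked} on $e$ if its interior contains such a point. On
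the first and last interval, all cones are marked.

\begin{lemma}\label{lem:cross}
Let $(s,t)$ be generic. Suppose a shortest path starts with $su$, ends in a cone
$\Lambda$ with apex $w$, and the open segment $su$ crosses an interval $e$ of $\ell$
towards the chosen side. Then $\Lambda$ is marked on $e$, or $t$ lies in a sector
with apex $w$ in the snapshot of an endpoint of $e$.
\end{lemma}
\begin{proof}
The path crosses $\ell$ transversally at a point $a$. It does not meet $\ell$ again,
as we could otherwise shorten it along $\ell$. So $w$ serves $(a,t)$. If $\Lambda$
is not marked, then $w$ serves $(p,t)$ for an endpoint $p$ of $e$. Let $w'$ be the
apex of the sector containing $t$ in the snapshot of $p$. Then
$|wt|-|w't|=d_\ell(p,w')-d_\ell(p,w)$. For generic $t$ this forces $w'=w$.
\end{proof}

The next lemma shows that the snapshots miss little. Its first step is the
continuous form of a known property of multiple-source shortest paths in planar
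graphs~\cite{Klein,CCE}.

\begin{lemma}\label{lem:marks}
Suppose $\ell$ has $q$ intervals. Among $N$ interior-disjoint cones with apex $w$,
there are $O(N+q)$ pairs of a cone and an interval on which it is marked.
\end{lemma}
\begin{proof}
We draw the cut domain on a sphere, and widen the cut into a disk $H$ that has the
sources on its boundary. We connect a point $o$ inside $H$ to the points of
$\partial H$ by disjoint \emph{spokes}. All shortest paths below lie in the cut
domain. Exchanging subpaths shows:
\begin{itemize}
\item[$(*)$] Suppose $w$ serves $(a,t)$, and $\alpha$ is a shortest path from $a$ to
$w$. If a shortest path from a source $p$ to $t$ meets $\alpha$, then $w$ serves
$(p,t)$.
\end{itemize}

\emph{Step 1: if $t$ is hidden in $e$, then $w$ serves $(c,t)$ only for $c$ in the
interior of $e$.} Suppose $w$ serves $(a,t)$ and $(c,t)$, with $a\in e$ and
$c\notin e$. The spokes $oa,oc$ and shortest paths from $a$ and $c$ to $w$ contain a
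cycle through $o$. By $(*)$ the endpoints of $e$ are not on this cycle, so they lie
on opposite sides of it. A shortest path from one of them to $t$ therefore meets the
cycle, contradicting $(*)$.

If $w$ serves $(a,t)$, it also serves $(a,t')$ for all $t'$ on $wt$. So by Step~1,
the hidden points on a ray from $w$ are all hidden in the same interval.

\emph{Step 2: two types of points.} Measure directions at $w$ by their
counterclockwise angle, through the interior of $P$, from an incident edge. All
angles lie in $[0,2\pi)$. The two edges of a shortest path at $w$ have angles that
differ by at least $\pi$, so exactly one of them is below $\pi$. The \emph{type} of
$t$ records whether the angle of $wt$ is below $\pi$.

\emph{Step 3: intervals do not alternate.} Suppose $t_1,\dots,t_4$ have the same
type and increasing angles, $t_1,t_3$ are hidden in $e$, and $t_2,t_4$ are hidden in
$e'\neq e$. Let $w$ serve $(a_i,t_i)$. Choose shortest paths $\alpha_i$ from $a_i$
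to $w$ that stay together once they meet, so they form a tree. Let $p,p'$ be the
endpoints of $e$. By Step~1, $w$ serves none of the pairs $(p,t_i)$ and $(p',t_i)$.

By Step~2, the segments $wt_i$ leave $w$ in a wedge through which no $\alpha_j$
arrives. They meet no $\alpha_j$ elsewhere, since $\alpha_j$ would then reach $w$
along such a segment. So all four lie in one face of the graph formed by the tree
and the spokes $oa_i$. Every cycle of this graph passes through $o$, so this face
has a corner at $o$. Choose $x\in\partial H$ such that $ox$ lies in that corner.

Fix an odd $i$ and an even $j$. The graph formed by $oa_i$, $oa_j$, $\alpha_i$,
$\alpha_j$, $wt_i$, and $wt_j$ is connected and has one cycle, which separates $p$
from $p'$. Let $\Phi$ be the face incident to the two segments. Let $\beta_i,\beta_j$
be shortest paths to $t_i,t_j$ from the endpoint of $e$ that is not in $\Phi$.

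The path $\beta_i$ meets the cycle and avoids $\alpha_i$ by $(*)$, so it meets
$\alpha_j$. Let $X_i$ be its part from its last point $y$ on $\alpha_j$ to the first
subsequent point on $wt_i$. Then $X_i$ avoids $wt_j$. Otherwise we could reroute
$\beta_i$ from $y$ along $\alpha_j$ and $wt_j$, and obtain a shortest path to $t_i$
through $w$, contradicting $(*)$. So $X_i$ runs through $\Phi$ from
$\alpha_j\setminus\alpha_i$ to $wt_i$. Symmetrically, a part $X_j$ of $\beta_j$ runs
through $\Phi$ from $\alpha_i\setminus\alpha_j$ to $wt_j$. These two parts are
disjoint. Otherwise, following $\beta_i$ to a common point and $\beta_j$ from there
would give a shortest path to $t_j$ that meets $\alpha_j$, contradicting $(*)$.

Walk around $\Phi$ from $o$, keeping $\Phi$ on the left. The walk follows one of
$\alpha_i,\alpha_j$ to $w$, visits the two segments by decreasing angle, and returns
along the other path. Since $X_i$ and $X_j$ are disjoint, the segment visited first
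belongs to the path followed last. The order of the two angles thus determines which
corner at $o$ belongs to $\Phi$. Recall that $a_i\in e$ and $a_j\in e'$ for every
choice of $i,j$. So for one order of the angles $x$ lies on the arc of $\partial H$
between $a_i$ and $a_j$ through $p$, and for the other order it lies on the arc
through $p'$.

The pairs $(i,j)=(1,2)$ and $(3,2)$ have opposite orders, so $x$ lies between $a_1$
and $a_3$ in $e$. The pairs $(3,2)$ and $(3,4)$ also have opposite orders, so $x$
lies between $a_2$ and $a_4$ in $e'$. This is a contradiction.

\emph{Step 4: counting.} The first and last interval give $2N$ pairs. For every
other marked pair pick a hidden point. Sort the points of one type by angle, and
list their intervals. By Step~3 this list has no subsequence $e,e',e,e'$. So it
consists of at most $2q-1$ runs of equal intervals~\cite{SA}. Neighbors within a run
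lie in different cones, and the cone changes fewer than $N$ times along the list.
\end{proof}

\subsection{Constructing the subproblems}

\begin{proof}[Proof of Theorem~\ref{thm:decompose}]
Select a net of $O(n\log n)$ route edges for the threshold $x=n$. As no three
vertices are collinear, each selected edge is covered by $\partial P$ and $O(1)$
chords. Add a chord that bisects the angle at each reflex vertex. These
$\tilde O(n)$ chords divide $P$ into convex faces. Split each face into trapezoids
by vertical segments through its corners. There are $\tilde O(n^2)$ trapezoids, and
we preprocess them for point location. The interior of a trapezoid meets $O(n)$
routes: at most $n$ have an edge that meets it, and at most $2n$ contain it.

Divide each chord into intervals at all trapezoid corners on it. For an interval $e$
and a side, let $\CC(e)$ consist of the fan cones marked on $e$, and of the cones
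that Lemma~\ref{lem:straight} gives for the snapshots at the endpoints of $e$. By
Lemma~\ref{lem:marks}, a chord with $q$ intervals contributes $O(n^2+nq)$ cones.
Hence $\sum_e|\CC(e)|=\tilde O(n^3)$.

For each face $F$, build a balanced binary tree on its trapezoids from left to
right. Each node $\nu$ defines a subproblem as follows.
\begin{itemize}
\item The region $\Omega_\nu$ is the interior of the union of the trapezoids below
$\nu$.
\item A route that meets the interior of $F$ does so in consecutive trapezoids. We
put it in $\RR_\nu$ for their lowest common ancestor $\nu$. All routes in $\RR_\nu$
meet a common trapezoid, so $|\RR_\nu|=O(n)$.
\item The set $\CC_\nu$ contains $\CC(e)$, for the side facing away from $F$, for
each interval $e$ that bounds a trapezoid below $\nu$. For each vertex $u$ that is a
corner of such a trapezoid, it also contains the cones of Lemma~\ref{lem:straight}
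for the map of $u$.
\end{itemize}
Each trapezoid lies below $O(\log n)$ nodes, so $\sum_\nu|\CC_\nu|=\tilde O(n^3)$.
If $\CC_\nu$ has $j$ cones with apex $w$, we use the envelope of their bases to
split their union into $O(j\log n)$ interior-disjoint cones. If this exceeds the
size of the fan of $w$, we use the fan instead.

For a query, we select the nodes above the trapezoid containing $s$. Consider a
shortest path that follows a route $(D,w)$ with apex $u$. This route lies in
$\RR_\nu$ for a selected node $\nu$. The segment $su$ stays in $D$, so it reaches
$\partial F$ on the boundary of a trapezoid below $\nu$. If it does so at $u$, then
$t$ lies in a sector with apex $w$ in the map of $u$. Otherwise, since $s$ is
generic, it crosses an interval $e$, and Lemma~\ref{lem:cross} applies to the fan
cone of $w$ containing $t$. In both cases the path ends in a cone of $\CC_\nu$.
\end{proof}

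\subsection{Solving a subproblem}

We now prove Theorem~\ref{thm:snap}, assuming Theorem~\ref{thm:best}. Let
$\delta>0$ be a small constant and $r=\lceil n^\delta\rceil$. The \snap data
structure is a tree of subproblems. Unlike above, we do not turn snapshots into
cones. A node has so few snapshots that a query can inspect them all.

Consider a node $(\Omega,\RR,\CC)$. It is a leaf if $\RR$ is empty. Otherwise,
discard the cones whose apex is not the site of a route in $\RR$. Clip the route
edges to $\Omega$, and select a net of at most $g=O(r\log n)$ of them for the
threshold $|\RR|/r$. Extend the selected edges to chords, and divide these into
intervals at their mutual crossings in $\Omega$. We store the $O(g^2)$ snapshots at
these points, for both sides of each chord.

The chords divide $\Omega$ into convex faces. We split each face by vertical
segments through its corners that lie on chords. The pieces are the regions of the
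children. Each is the intersection of $\Omega$ with a trapezoid, so it meets at most
$|\RR|/r$ route edges. A child $\Omega'$ inherits the routes that have an edge
meeting $\Omega'$. It inherits a cone $\Lambda\in\CC$ if one can walk from $\Omega'$
to $\partial\Omega$ while crossing chords only in intervals on which $\Lambda$ is
marked, for either side.

The routes in $\RR$ that contain $\Omega'$ can be split into two sets with distinct
sites. For each set we store a \best data structure with $\Omega'$, with parameter
$\delta$. It is built on the inherited cones whose apex is a site in the set, and it
omits routes that have no such cone.

\subparagraph{Queries.} We visit the nodes whose region contains $s$. In each, we
locate $t$ in all snapshots and report the apices that are vertices. We also report
the sites returned by its \best data structures. The tree has depth $O(1/\delta)$,
so this takes $n^{O(\delta)}$ time.

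Suppose a node contains the query, through a shortest path that follows
$\rho=(D,w)$ and ends in $\Lambda$. Let $\Omega'$ be the child containing $s$. If no
snapshot of the node reports $w$, then by Lemma~\ref{lem:cross} the cone $\Lambda$
is marked on every interval that the first segment of the path crosses before it
reaches $\partial\Omega$. So $\Omega'$ inherits $\Lambda$. If $\Omega'$ also
inherits $\rho$, then the child contains the query, and we continue by induction.
Otherwise $\Omega'\subset D$, and a \best data structure of $\Omega'$ minimizes over
a set that includes $\rho$. All values in this set are lengths of paths from $s$ to
$t$, and $f_\rho(s,t)=d(s,t)$. So the site it returns is optimal.

\subparagraph{Space usage.} We first bound how often a cone is inherited. For this
we turn a zone into a single face, as in~\cite{EGPPSS}.

\begin{lemma}\label{lem:inherit}
The children of $(\Omega,\RR,\CC)$ inherit $\tilde O(r|\CC|+r^2|\RR|)$ cones in
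total.
\end{lemma}
\begin{proof}
Let $x_\Lambda$ be the number of intervals on which $\Lambda$ is marked. There are
at most $|\RR|$ apices, so Lemma~\ref{lem:marks} gives
$\sum_\Lambda x_\Lambda=O(g|\CC|+g^2|\RR|)$. Fix $\Lambda$, clip the chords to
$\Omega$, and make a small gap in each interval on which $\Lambda$ is marked. This
leaves at most $g+x_\Lambda$ segments. All children that inherit $\Lambda$ lie in
the outer face of these segments, and their number is at most proportional to its
complexity. There are thus $\tilde O(g+x_\Lambda)$ of them.
\end{proof}

At depth $i$ there are $\tilde O(r^{2i})$ nodes, with at most $k/r^i$ routes each.
By Lemma~\ref{lem:inherit} and induction, they inherit $\tilde O(r^{i+1}(N+k))$
cones in total. A \best data structure at depth $i+1$ has at most $k/r^i$ sites, and
thus $O(nk/r^i)$ cones. These structures therefore have total size
\[
 \tilde O\left(r^{i+2}(N+k)\cdot (nk/r^i)^{1+\delta}\right)=n^{1+O(\delta)}k(N+k).
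\]
There are $n^{O(\delta)}k^2$ snapshots of size $O(n)$, which is within the same
bound. Choosing $\delta$ sufficiently small compared to $\eps$ proves
Theorem~\ref{thm:snap}.

\section{Best route data structure}\label{sec:best}

In this section we identify a route $i$ with its site $w_i$, and regard
$f_i(s,t)$ as the distance $|w_it|$ plus a weight that depends on $s$. Let $\tau$ be
a triangle. An edge of $\tau$ is a \emph{front edge} for a site if the site lies
strictly on the outer side of its supporting line. We will prove the following.

\begin{theorem}\label{thm:voronoi}
Fix $0<\eps\le 1$. Let $A$ be a set of $k$ routes with distinct sites outside
$\tau$. Suppose all sites have the same front edges, and each is the apex of a cone
containing $\tau$. We can store $A$ using $O(k^{2+\eps})$ space so that, for generic
$s\in P$ and $t$ in the interior of $\tau$, we can find a route minimizing
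$f_i(s,t)$ in $O(k^\eps)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:best}]
Build the tree of cuttings for the lines that support the cones. Assign a route to a
triangle $\tau$ if a cone at its site contains $\tau$ but not the parent of $\tau$.
The routes we must compare are exactly those assigned to the $O(\log N)$ triangles
containing $t$. A triangle on level $i$ receives $O(N/c^i)$ routes. At most three of
their sites lie in $\tau$, namely at its corners, and we check these directly. We
group the others by their front edges and apply Theorem~\ref{thm:voronoi} to each
group. The space is $\sum_i O(c^{2i}(N/c^i)^{2+\eps})=O(N^{2+\eps})$, and the query
time is $\sum_i O((N/c^i)^\eps)=O(N^\eps)$.
\end{proof}

We prove Theorem~\ref{thm:voronoi} in three steps. We first show that the sites have
a linear order that is independent of $s$, and that for fixed $s$ a small sample
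predicts where in this order the best site lies, unless that site is exceptional. We
then build search trees that find most sites for most $s$. Finally, we recurse on
the remaining sites.

\subsection{The diagram for a fixed source}

There are one or two front edges. Let $b$ be the opposite corner in the first case,
and the midpoint of the third edge in the second. For $0<\lambda<1$, scale the front
edges by $\lambda$ about $b$, and remove the two ends. We call the resulting curve
the \emph{slice} $\Gamma_\lambda$. The slices partition the interior of $\tau$. We
orient them so that the sites lie to the right of each of their segments.

Let $x$ be interior to $\tau$. Apart from $w_i$, the segment $w_ix$ lies in the
interior of a cone, so it contains no other vertex. The directions from the sites to
$x$ are thus distinct, and they lie in an open half-plane. By continuity, their
counterclockwise order $\prec$ does not depend on $x$.

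Fix $s$. We say that $i$ \emph{beats} $j$ at $x$ if $f_i(s,x)<f_j(s,x)$, where ties
are broken by $\prec$. The \emph{best} site of a set beats all others. We need two
properties.
\begin{enumerate}
\item If $i\prec j$, then $i$ beats $j$ on an initial part of each slice. Indeed,
the derivative of $|w_ix|$ along the slice is the cosine of the angle from the slice
to the direction $w_ix$. These angles lie in $(0,\pi)$ and are ordered by $\prec$,
so $f_i-f_j$ increases.
\item If $i$ beats $j$ at $x$, then it does so on all of $w_ix$, by the triangle
inequality. If $x\in\Gamma_\lambda$, this segment meets every $\Gamma_{\lambda'}$
with $\lambda'>\lambda$.
\end{enumerate}
A site $i\in S\subseteq A$ is \emph{alive in $S$} on a slice if it is the best site
of $S$ somewhere on that slice. Let $I_i(S)$ be the set of $\lambda$ for which this
holds on $\Gamma_\lambda$. By the second property these sets are closed upwards in
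$(0,1)$, so any two of them are nested.

Let $J\le K$ be constants. A \emph{sample} $R\subset A$ of $K$ sites splits the
order into $K+1$ \emph{gaps}. For a query $(s,t)$, let $q$ be the best site of $R$
at $t$, and list the sites that are alive in $R$ on the slice through $t$, in order.
Take those within $2J$ positions of $q$ in this list. For each, \emph{predict} the
$J$ gaps to its left and the $J$ gaps to its right. This takes constant time and
yields at most $10J^2$ gaps. A site $y\notin R$ is \emph{predictable} for $R$ at $s$
if its gap is predicted for every $t$ in the interior of $\tau$ at which $y$ beats
all of $R$.

\begin{lemma}\label{lem:predict}
For every $s$ and every set $S$ of $K+1$ sites, all but $4|S|/J$ of the sites
$y\in S$ are predictable for $S\setminus\{y\}$ at $s$.
\end{lemma}
\begin{proof}
On a slice, the points where a site $z$ beats another site form an interval. By
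Helly's theorem, $I_z(S)$ is the intersection of the sets $I_z(\{z,i,j\})$ over
$i,j\in S$. These are nested, so one pair $i,j$ attains the intersection. Call this
pair the \emph{killers} of $z$. Removing any other site from $S$ does not change
$I_z(S)$.

At most $2|S|/J$ sites are a killer of $J$ or more sites. Call $y$ a \emph{peak} if
$I_y(S)\supsetneq I_i(S)$ for all other $i$ within $J$ positions of $y$ in $S$.
Peaks are more than $J$ positions apart, so there are at most $|S|/J+1\le 2|S|/J$ of
them. We show that any other site $y$ is predictable.

Let $R=S\setminus\{y\}$. Suppose $y$ beats all of $R$ at $t$, and let $q$ be the
best site of $R$ at $t$. Consider the slice through $t$. Since $y$ is alive in $S$
and is not a peak, some $i\ne y$ within $J$ positions of $y$ is alive in $S$, and
thus in $R$.

No site $z$ strictly between $y$ and $q$ is alive in $S$. Indeed, assume by symmetry
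that $y\prec z\prec q$. By the first property, $z$ could be best only at a point
after $t$, and then it would beat $q$ at $t$ too. So every site between $y$ and $q$
that is alive in $R$ has $y$ as a killer, and there are fewer than $J$ such sites.
Hence $i$ is within $2J$ positions of $q$ among the sites alive in $R$, and the gap
of $y$ is predicted.
\end{proof}

\subsection{Search trees}

Let $U\subseteq A$. A \emph{search tree} for $U$ is a leaf storing $U$ if
$|U|\le K$. Otherwise, its root stores a sample from $U$, and it has a search tree
for the sites of $U$ in each gap. It has size $O(|U|)$ and does not depend on $s$.
Let $L=\lceil\log(4|U|)/\log(K/2)\rceil$.

To \emph{search} the tree for $(s,t)$, we follow all root paths of length at most
$L$ that enter an unpredicted gap at most $20L/J$ times, and evaluate all sites
stored on them. The number of nodes visited is
\[ O\left(\left(20J^2(K+1)^{20/J}\right)^L\right). \]
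We fix $J=\lceil 80/\eps\rceil$, and then fix $K$ so large that this is
$O(|U|^\eps)$.

A collection of search trees \emph{settles} a site $y$ in a set $\sigma$ of sources
if, whenever $s\in\sigma$ and $y$ is the best site of $A$ at $(s,t)$, one of the
searches evaluates $y$. Let $\eta=\eps/8$, and let $m$ be a constant that is large
compared to $K$.

\begin{lemma}\label{lem:settle}
Consider the cells of a polynomial of degree $O(\sqrt m)$. There are $2^{O(m)}$
search trees on subsets of $A$ such that for all but $2km^{1/2+\eta}$ pairs of a
site and a cell, the site is settled in the cell.
\end{lemma}
\begin{proof}
We add trees in rounds. In each round, we group the sites by the set $\Pi$ of cells
in which they are not yet settled. There are $2^{O(m)}$ groups. We claim that for a
group $U$ with $|\Pi|>m^{1/2+\eta}$, one search tree for $U$ settles half of the
pairs in $U\times\Pi$. We add such a tree for each of these groups. After
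$O(\log m)$ rounds, these groups account for at most $k$ unsettled pairs, and the
other groups for at most $km^{1/2+\eta}$.

To prove the claim, choose all samples in the tree uniformly at random. Choose
$y\in U$ and $\sigma\in\Pi$ uniformly and independently. Call an internal node on
the path to $y$ \emph{unsafe} if $y$ is not in its sample $R$, and $y$ is not
predictable for $R$ at some $s\in\sigma$. Fix a point $s_\sigma$ in each cell. The
node at a given depth can be unsafe in two ways.
\begin{itemize}
\item The site $y$ is not predictable at $s_\sigma$. Given $\sigma$ and the set
$R\cup\{y\}$, the site $y$ is uniformly distributed in this set. So this has
probability at most $4/J$ by Lemma~\ref{lem:predict}.
\item The site $y$ is predictable at $s_\sigma$, but not throughout $\sigma$. By
quantifier elimination~\cite{BPR}, the sources at which $y$ is predictable for $R$
form a semi-algebraic set whose complexity depends only on $K$. Its boundary meets
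$\sigma$, and it meets only $C_K\sqrt m$ cells, for some constant $C_K$. Since
$\sigma$ is independent of $y$ and $R$, this has probability at most
$C_Km^{-\eta}$, which is at most $1/J$ for large $m$.
\end{itemize}
By Markov's inequality, more than $20L/J$ of the first $L$ nodes are unsafe with
probability at most $1/4$.

Two random non-sample sites of a node share a gap with probability $2/(K+2)$. So the
expected number of other sites that are still with $y$ at depth $L$ is at most
$|U|(2/K)^L\le 1/4$. Hence, with probability at least $1/2$, the path to $y$ has
length at most $L$ and at most $20L/J$ unsafe nodes. In that case $y$ is settled in
$\sigma$: when $y$ is the best site it beats every sample, so its gap is predicted
at every other node above it. The claim follows by averaging.
\end{proof}

The grouping is essential here. It makes $\sigma$ independent of the samples, even
though each round works only on the pairs that earlier rounds have left.

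\subsection{Recursing on the remaining sites}

Lemma~\ref{lem:settle} leaves few unsettled sites in an average cell. We obtain a
worst-case bound by combining several partitions, using reweighting and nets in the
manner of~\cite{BG}. Call a cell \emph{light} if at most $4km^{\eta-1/2}$ sites are
not settled in it.

\begin{lemma}\label{lem:cover}
There are $O(\log m)$ polynomials of degree $O(\sqrt m)$ and $2^{O(m)}$ search trees
such that every point of $P$ outside the zero sets lies in a light cell of one of
the polynomials.
\end{lemma}
\begin{proof}
Let $\mu$ be an absolutely continuous probability measure on $P$. Take a polynomial
partition for $\mu$ and apply Lemma~\ref{lem:settle}. At most $m/2$ cells are not
light, so the union $G$ of the light cells has $\mu(G)\ge 1/2$.

Start with the uniform density on $P$. In step $j$, construct such a set $G_j$ for
the normalized current density, and then halve the density on $G_j$. After $z$ steps
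the total weight has dropped by a factor $(3/4)^z$ or more. A point in fewer than
$z/4$ of the sets has kept a fraction $2^{-z/4}$ or more of its density. These
points therefore make up a fraction at most $(2^{1/4}\cdot 3/4)^z$ of the area,
which tends to $0$.

Consider the range space on $G_1,\dots,G_z$ in which each point outside the zero
sets defines the range of sets containing it. On any $j$ sets there are $O(j^2m)$
different ranges, one for each cell of the product of their polynomials. So the
VC-dimension is $O(\log m)$. A $\frac14$-net consists of $X=O(\log m)$ sets, and it
covers all such points that lie in at least $z/4$ of the sets. Since $X$ does not
depend on $z$, we can make the uncovered area arbitrarily small with $X$
polynomials.

Finally, we let $z$ tend to infinity. Scale the coefficient vectors to unit length,
and pass to a subsequence on which the $X$ polynomials converge. There are finitely
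many search trees on subsets of $A$, so we may also assume that the trees are the
same throughout. Fix a point in each cell $\sigma$ of each limit polynomial, and let
$\sigma_z$ be the cell of the approximating polynomial that contains it. We may
further assume that the set of sites settled in $\sigma_z$ does not depend on $z$.

Every compact subset of $\sigma$ lies in $\sigma_z$ for large $z$. So a site settled
in the cells $\sigma_z$ is settled in $\sigma$, and $\sigma$ is light if they are.
Suppose a point of $P$ outside the limit zero sets lies in no light cell. Then a
small disk around it is uncovered for all large $z$. This contradicts that the
uncovered area tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voronoi}]
If $k\le m$ we store $A$ as a list. Otherwise we store the polynomials and search
trees of Lemma~\ref{lem:cover}. For each of the $O(m\log m)$ light cells, we
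recursively store the sites that are not settled in it. A query searches all trees,
and recurses into one light cell containing $s$. The best site is either settled in
this cell, or it is found by the recursive call.

Since $m$ is a constant, the space and the query time satisfy
\[
 S(k)\le O(k)+Cm\log m\cdot S(4km^{\eta-1/2}),\qquad
 Q(k)\le O(k^\eps)+Q(4km^{\eta-1/2}),
\]
where $C$ does not depend on $m$. We have $1+(\eta-\frac12)(2+\eps)\le-\eps/8$. So
for large $m$ it holds that $Cm\log m\cdot(4m^{\eta-1/2})^{2+\eps}\le 1/2$. Hence
$S(k)=O(k^{2+\eps})$ and $Q(k)=O(k^\eps)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} bounds space and query time only. Lemma~\ref{lem:cover} is
proved by a compactness argument, and we do not know how to build the data structure
in time close to its size. The query time is $O(n^\eps)$ rather than
polylogarithmic mainly because a search continues into several gaps at every level.
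Avoiding this seems to need a new idea.

The best known lower bound for polylogarithmic query time is quadratic, and it is
conditional~\cite{BMS}. Our bound of $n^5$ has two sources: the cones may be
concentrated in about $n$ subproblems, and we store about $n^4$ snapshots
explicitly. An average subproblem has only $\tilde O(n)$ cones, so it is natural to
ask whether $O(n^{4+\eps})$ space can be achieved.

\end{document}
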